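# Bayesian Ensembles from Forecast Histories: Can a Single Question Reveal When to Extremize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an average of probability forecasts should be extremized or anti-extremized depends on how much information the experts share. Their final forecasts on a single question do not reveal this overlap. We show that their revisions do. In our model, experts read overlapping Gaussian sources, each source in order, but at any pace and with any delay. We construct one function of their forecast histories that equals the Bayesian ensemble almost surely under every such information structure. It uses no outcomes, no other questions, and no beliefs about other experts. If each expert reads one source at a time, it equals the forecast of someone who has seen all their data. We also find the exact order of the minimax regret with $T$ revisions. It is $1/\log T$ for a fixed number of sources with arbitrary delays, and $h/T$ for arbitrarily many sources with delays below $h$ revisions. With neither restriction, the regret does not vanish.

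## 1. Introduction

A decision maker who receives several probabilities for one event usually begins by averaging them. An average of calibrated forecasts is underconfident (Ranjan and Gneiting 2010), so it is often made more extreme (Baron et al. 2014). Lichtendahl, Grushka-Cockayne, Jose, and Winkler (2017) ask when this is right. Following Dawid et al. (1995) and Satopää et al. (2016), they derive the optimal aggregate, or Bayesian ensemble, from a model of the experts' data. They find that shared information weakens the case for extremizing and can reverse it.

To act on this finding, the decision maker needs to know how much is shared. The literature offers four ways to proceed:

- He can fit an ensemble to past outcomes, as Lichtendahl et al. do.
- He can learn the overlap from many questions with the same information structure (Satopää et al. 2017, Babichenko and Garber 2021).
- He can ask the experts to predict one another's reports (Prelec et al. 2017, Palley and Soll 2019, Frongillo et al. 2025).
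- He can guard against the worst case and accept a loss that does not vanish (Arieli et al. 2018, Neyman and Roughgarden 2022, Chen et al. 2026).

We show that a fifth way can be exactly optimal. Experts revise their forecasts as they learn, and the revisions on one question determine the overlap. This is easy to see if experts receive shared news simultaneously, because their forecasts then move together. Our results allow an expert to meet an item long after her colleagues, mixed with other items, on a schedule that nobody else knows.

There are two main results. Proposition 3 shows that complete histories let a decision maker who knows nothing about the overlap match one who knows everything about it. Under a further condition he does not even need the experts' prior. Proposition 4 gives matching upper and lower bounds on his regret when there are finitely many revisions. To our knowledge, these are the first guarantees of this kind that use only ordinary forecasts of a single event.

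Section 2 describes the model and the ensemble when overlap is known. Section 3 treats unknown overlap and compares our methods with earlier ones. Proofs are in the Appendix.

## 2. Bayesian Ensembles with Known Overlap

### 2.1. Information Structure

A parameter $\theta$ has a prior $\pi$ with $E\exp(\varepsilon\theta^2)<\infty$ for some $\varepsilon>0$. Given $\theta$, the event $y\in\{0,1\}$ has probability $g(\theta)$ and is independent of all data. The function $g$ is nondecreasing and not $\pi$-almost surely constant.

Data come from finitely many *sources*
$$Z_m(r)=\theta r+W_m(r),\qquad r\ge 0,$$
where the $W_m$ are standard Brownian motions, independent of one another and of $\theta$. One unit of a source is worth one $N(\theta,1)$ observation.

There are $k\ge2$ experts. By time $t\in[0,1]$, expert $i$ has read source $m$ up to $r_{im}(t)$. The *schedules* $r_{im}$ are nonrandom, continuous, and nondecreasing, and they start at zero. They are otherwise arbitrary. An expert may ignore a source, pause, or follow several sources at once. One source for each subset of experts produces every pattern of overlapping samples. We call the collection of schedules the *information structure*.

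Expert $i$'s sample size is $\tau_i(t)=\sum_m r_{im}(t)$, with final value $n_i>0$. Her *information state* is $\sum_m Z_m(r_{im}(t))$, which we write as $X_i(\tau_i(t))$. Thus $X_i(\tau)-\theta\tau$ is a standard Brownian motion. Her forecast is $p_i(t)=F(\tau_i(t),X_i(\tau_i(t)))$, where
$$F(\tau,x)=\frac{\int g(\theta)e^{\theta x-\theta^2\tau/2}\,\pi(d\theta)}{\int e^{\theta x-\theta^2\tau/2}\,\pi(d\theta)}.$$
The derivative $F_x$ is the posterior covariance of $g(\theta)$ and $\theta$, so it is positive. A forecast and its sample size therefore determine the information state.

The *overlap matrix* $C$ has entries
$$C_{ij}=\sum_m\min\{r_{im}(1),r_{jm}(1)\}.$$
Write $\mathbf n=(n_1,\dots,n_k)'$ and $X=(X_1(n_1),\dots,X_k(n_k))'$, and let $C^+$ be the pseudoinverse of $C$.

### 2.2. Extremizing

The following formula is the classical normal calculation (Winkler 1981, Clemen 1987).

**Proposition 1 (Known Overlap).** *The Bayesian ensemble of the final forecasts is*
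$$\hat p=P\big(y=1\mid p_1(1),\dots,p_k(1)\big)=F(\mathbf n'C^+\mathbf n,\ \mathbf n'C^+X).\tag{1}$$

As in Lichtendahl et al. (2017), we say that $\hat p$ *extremizes* the average forecast if it lies beyond the average as seen from the prior probability $p_0=F(0,0)$.

**Example 1 (Normal Prior).** Take a normal prior, $g=\Phi$, one private source per expert, and one source read by all. Then (1) is the probit ensemble with private and shared information of Lichtendahl et al. (2017, Proposition 3).

**Example 2 (Two States).** Let $\theta=y-1/2$. The information state is then the change in the expert's log-odds. Suppose $p_0=0.1$, and two experts with equal sample sizes report $0.1$ and $0.5$. If they share a fraction $\omega$ of their data, the ensemble's odds are $9^{1/(1+\omega)}/9$. It extremizes their average of $0.3$ for $\omega$ below about $0.63$, and anti-extremizes it for larger $\omega$. The same reports call for opposite adjustments.

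## 3. Bayesian Ensembles with Unknown Overlap

### 3.1. Estimating the Overlap

An expert's *period* $s$ is the stretch in which her sample size grows from $(s-1)/T$ to $s/T$. Let $\Delta_{is}$ be the change in $X_i$ over that period. For experts 1 and 2, put $\xi_s=\sqrt T\Delta_{1s}$ and $\eta_t=\sqrt T\Delta_{2t}$.

We do not know which $\xi_s$ share data with which $\eta_t$. We therefore compare patterns of revisions that survive any order-preserving distortion of time. Set
$$J=\lfloor\tfrac12\log_2T\rfloor,\qquad q=\lceil\sqrt J\rceil,\qquad B=2^q,\qquad H=\lceil T/B\rceil .$$
Cut each expert's periods into *runs* of $H$ consecutive periods, and discard any remainder. For a run $I$ of expert 1 and $\nu\in\{1,\dots,J\}^{q-1}$, let
$$U_\nu(I)=\big(H\,2^{\nu_1+\dots+\nu_{q-1}}\big)^{-1/2}\sum\xi_{s_1}\cdots\xi_{s_q}.$$
The sum is over $s_1<\dots<s_q$ in $I$ with $s_{a+1}-s_a\le2^{\nu_a}$ for every $a$. Define $V_\nu(I')$ in the same way from a run $I'$ of expert 2, and let
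$$S(I,I')=\sum_\nu U_\nu(I)V_\nu(I').$$

Write $X_1(I)$ and $X_2(I')$ for the changes in the information states over the runs, and $[\,\cdot\,]_0^1$ for truncation to $[0,1]$. Our estimator is
$$\hat C_{12}=\sum_{I,I'}\left[\frac{S(I,I')}{12^qJ^{(q-1)/2}}\right]_0^1X_1(I)\,X_2(I').\tag{2}$$

**Proposition 2 (Overlap under Arbitrary Delays).** *Suppose $n_1,n_2\le n$ and at most $M$ sources are read by both experts. There are $c_1,c_2,T_0>0$, depending only on $(\pi,n,M)$, such that for each $T\ge T_0$ some nonrandom number $C^\circ_{12}$ satisfies*
$$|C^\circ_{12}-C_{12}|\le\frac{c_1}{\sqrt{\log T}},\qquad E\min\{1,(\hat C_{12}-C^\circ_{12})^2\}\le c_1e^{-c_2\sqrt{\log T}}.$$

To see the idea, suppose one source fills a fraction $\delta$ of two runs. Up to factors exponential in $q$, the mean of $S$ is at least $\delta^qJ^{q-1}$, whatever the alignment. Its standard deviation is only $J^{(q-1)/2}$. So $S$ picks out the pairs of runs that share data once $\delta\sqrt J$ is large. The estimator does not use $M$.

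### 3.2. Complete Histories

Let $\mathbf p=(p_i(t):i\le k,\ t\le1)$ denote the forecast histories. The decision maker is told nothing about the sample sizes, the schedules, or the number of sources. We say expert $i$ *reads one source at a time* if the measures $dr_{i1},dr_{i2},\dots$ are mutually singular.

**Proposition 3 (Universal Bayesian Ensemble).** *For each $(\pi,g)$ there is a measurable function $\Psi$ with the following properties.*

*(i) Under every information structure, $\Psi(\mathbf p)=P(y=1\mid\mathbf p)$ almost surely. Likewise, $C$ and $\hat p$ are almost surely equal to functions of $\mathbf p$ that do not depend on the structure.*

*(ii) If every expert reads one source at a time, then almost surely*
$$\Psi(\mathbf p)=P(y=1\mid\text{all data read by any expert}).$$

*(iii) Among structures in which expert 1 reads at a constant positive rate on some initial time interval, the same functions can be used for all $(\pi,g)$. The rate and the interval need not be known.*

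By part (i), the histories settle whether to extremize and by how much. Part (ii) gives more than any rule based on final forecasts could. Suppose each expert reads one private unit and one unit common to all. Then $\mathbf n'C^{-1}\mathbf n=4k/(k+1)$, so the final forecasts are worth fewer than four observations even when $C$ is known. Under (ii), $\Psi$ extracts all $k+1$ observations without being told $C$.

### 3.3. Finitely Many Revisions

Now each expert reports only at the end of each period. Fix $\pi$, $g$, $k$, an integer $n\ge1$, and $\gamma\in(0,1)$. We consider structures with integer sample sizes $n_i\le n$ in which every expert reads at least $\gamma$ units that nobody else reads. The decision maker knows these fixed quantities and the sample sizes. He does not know the overlap or the schedules.

The *regret* of a function $f$ of the reports is its excess Brier score over the ensemble (1):
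$$E(f-y)^2-E(\hat p-y)^2.$$
The *minimax regret* of a class of structures is the infimum over $f$ of the largest regret in the class.

**Proposition 4 (Minimax Regret).** *There are constants $0<c_1<c_2$, independent of $T$ and $h$, for which the following hold.*

*(a) Fix $M\ge1$. Suppose at most $M$ sources are read by more than one expert, with no restriction on delays. For all large $T$, the minimax regret $R$ satisfies*
$$\frac{c_1}{\log T}\le R\le\frac{c_2}{\log T}.$$

*(b) Let $1\le h\le T$ be an integer. Suppose there are arbitrarily many sources, but two experts who read the same data do so in periods whose indices differ by less than $h$. Then*
$$c_1\frac hT\le R\le c_2\frac hT.$$

Both upper bounds come from substituting an estimate of $C$ into (1), after truncating its eigenvalues to $[\gamma,kn]$. Part (a) uses (2). Part (b) uses
$$\hat C_{ij}=\sum_{|s-t|<h}\Delta_{is}\Delta_{jt}.\tag{3}$$
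The case $h=T$ shows that regret stays bounded away from zero if neither the number of sources nor the delays are restricted.

**Example 3 (Simultaneous News).** Take the two-state model with exchangeable experts and $h=1$. The ensemble multiplies the average change in log-odds by $k\sum_iC_{ii}/\sum_{i,j}C_{ij}$. Applying (3) to every entry estimates this factor by
$$\frac{\frac1k\sum_i\sum_s\Delta_{is}^2}{\sum_s\big(\frac1k\sum_i\Delta_{is}\big)^2}.$$
This is the typical expert's squared movement in log-odds, divided by the squared movement of the experts' average.

### 3.4. Comparison with Existing Methods

Revisions have been used in aggregation before. Kim et al. (2001) add a multiple of the change in the mean forecast to offset common information. Satopää et al. (2014) fit a hierarchical model to time series of forecasts. Neither recovers the Bayesian ensemble under unknown overlap.

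In a related additive model, Frongillo et al. (2025) obtain the full-information forecast by eliciting beliefs about beliefs. They show that linear rules need roughly $\sqrt k$ levels of such reasoning to capture a fixed share of the information. Proposition 3(ii) uses histories in place of these queries.

Estimator (3) is a version of realized covariance (Barndorff-Nielsen and Shephard 2004). Hoffmann et al. (2013) estimate a constant lag between two processes, and Sornette and Zhou (2005) propose an algorithm for varying lags.

The closest work mathematically concerns detecting a path of raised means in a planar array of independent noise (Arias-Castro et al. 2008, Chatterjee and Zeitouni 2018). Chatterjee and Zeitouni detect signals of size $(\log T)^{-1/2}$ with multiscale polynomials. That idea, which goes back to Lacoin (2010) and Berger and Lacoin (2017), inspired our statistic $S$. Here the noise is dependent, the signal may be spread unevenly, and its total mass must be estimated.

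Our lower bound in (a) follows their strategy of using unpredictable paths (Benjamini et al. 1998, Häggström and Mossel 1998). Reaching the matching order requires the construction in Lemma 4. The permutation calculation in (b) is known from the detection of correlated databases (Elimelech and Huleihel 2024).

## 4. Summary and Conclusions

The overlap that determines whether to extremize can be recovered from the revisions on the question at hand. Complete histories give the Bayesian ensemble exactly. With $T$ revisions, regret is of order $1/T$ if experts absorb shared news promptly, and of order $1/\log T$ if they merely read a fixed number of sources in order.

The results assume Gaussian sources, nonrandom schedules, and exact Bayesian reports. Proposition 3(iii) uses derivatives of all orders, and we make no claim that it is stable under noise. The constants for (2) are large, and no rule can improve on its slow rate. For applications, the results therefore favor collecting frequent forecasts from experts who follow the news promptly. Non-Gaussian sources and empirical tests remain open.

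## Appendix

Below, $c$ denotes a positive constant that may change from line to line but does not depend on $T$, $h$, or the structure. Matrix norms are Frobenius norms unless stated otherwise. We use two standard Gaussian inequalities.

- *Poincaré.* If $G$ is a centered Gaussian vector with covariance at most $\lambda$ times the identity, then $\operatorname{Var}\phi(G)\le\lambda E|\nabla\phi(G)|^2$.
- *Hypercontractivity* (Janson 1997, Chapter 5). A polynomial $Q$ of degree at most $q$ in Gaussian variables has $\|Q\|_4\le3^{q/2}\|Q\|_2$.

### Proof of Proposition 1

Given $\theta$, we have $X\sim N(\theta\mathbf n,C)$. The vector $\mathbf n$ is the conditional covariance of $X$ with the sum of all data read, so it lies in the range of $C$. The likelihood is therefore proportional to $\exp(\theta\,\mathbf n'C^+X-\theta^2\mathbf n'C^+\mathbf n/2)$, which gives (1). The same argument applies to any finite vector of information states $X_i(\tau)$. ∎

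### Lemma 1 and Its Proof

Let $P_0$ be the law of the data when $\theta=0$. Put $\delta=1200/\sqrt J$, $D=J^{q-1}$, and $L=2^J\le\sqrt T$.

**Lemma 1.** *For all large $T$ and every pair of runs:*

*(i) $\operatorname{Var}_0S\le9^qD$.*

*(ii) $E_0S=0$ if no data are read in both runs.*

*(iii) $E_0S\ge12^q\sqrt D$ if at least $\delta H/T$ units of a single source are read in both runs.*

*Proof.* Under $P_0$, each of $\xi$ and $\eta$ is a standard normal vector. They are jointly Gaussian, with covariance at most twice the identity. In case (ii), $U$ and $V$ are independent and centered, which proves the claim.

(i) Distinct multilinear monomials are orthonormal, so
$$0\le E_0U_\nu U_{\nu'}\le\prod_a2^{-|\nu_a-\nu'_a|/2}.$$
Summing over $\nu'$ shows that $\operatorname{Cov}(U)$ has operator norm at most $6^q$. Also $E_0|V|^2\le D$, and hypercontractivity gives $\big\||V|^2\big\|_2\le3^qD$.

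Let $\Gamma_{\nu\nu'}=\sum_s\partial_sU_\nu\,\partial_sU_{\nu'}$. Then $|\nabla_\xi S|^2=V'\Gamma V$ and $E_0\Gamma=q\operatorname{Cov}(U)$.

At most $q\,2^{\nu_1+\dots+\nu_{q-1}}$ monomials of $U_\nu$ contain $\xi_s$, so $E_0(\partial_sU_\nu)^2\le q/H$. Each summand of $\Gamma_{\nu\nu'}$ thus has second moment at most $9^qq^2/H^2$. It depends only on coordinates within $qL$ of $s$, so it is correlated with at most $5qL$ summands. Hence $\operatorname{Var}_0\Gamma_{\nu\nu'}\le5\cdot9^qq^3L/H$. Writing $\Gamma=E_0\Gamma+(\Gamma-E_0\Gamma)$ and using Cauchy–Schwarz,
$$E_0V'\Gamma V\le q6^qD+9^qD^2\sqrt{5q^3L/H}.$$
The last term is at most $D$ for large $T$, because $9^qD=T^{o(1)}$ and $L/H\le T^{-1/2+o(1)}$. The same bound holds for $\nabla_\eta S$. The Poincaré inequality gives $\operatorname{Var}_0S\le4(q6^q+1)D\le9^qD$.

(iii) The part of the source read in both runs is an interval. Measure it in units of $1/T$ and identify it with $[0,w]$, where $w\ge\delta H$. Let $s(x)$ and $t(x)$ be the periods in which the two experts read the point $x$. These functions are nondecreasing, and their level sets have length at most one. Moreover,
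$$K(s,t):=E_0\xi_s\eta_t\ge\operatorname{Leb}\{x:s(x)=s,\ t(x)=t\}.$$
For strictly increasing tuples, Isserlis' formula gives
$$E_0\prod_a\xi_{s_a}\prod_a\eta_{t_a}=\sum_{\text{permutations }\sigma}\prod_aK(s_a,t_{\sigma(a)})\ge\prod_aK(s_a,t_a).$$

Put $z=s+t$ and $d_a=z(x_{a+1})-z(x_a)$. If $x_{a+1}-x_a>1$, then both $s$ and $t$ increase strictly, each by at most $d_a$. For $2\le d\le L$ we have $\sum_{j=1}^J2^{-j}\mathbf 1\{d\le2^j\}\ge1/(2d)$. Summing over $\nu$ therefore yields
$$E_0S\ge\frac1H\int\prod_{a<q}\frac{\mathbf 1\{d_a\le L\}}{2d_a}\,dx,\tag{4}$$
where the integral is over $x\in[0,w]^q$ with all $x_{a+1}-x_a>1$.

Fix gaps $u_a=x_{a+1}-x_a\in(1,\sqrt L]$, and let $x_1$ be uniform on $[0,w/2]$. All the points lie in $[0,w]$ for large $T$. Since $z$ is nondecreasing with range at most $2H$, the integral of $d_a$ over $x_1$ is at most $2Hu_a$. Hence $Ed_a\le4u_a/\delta$.

The probability that some $d_a$ exceeds $L$ is then at most $4q/(\delta\sqrt L)\le1/2$. Given that none does, the mean of $d_a$ is at most $8u_a/\delta$. Jensen's inequality for the convex function $\prod_a1/d_a$ shows that the integral over $x_1$ in (4) is at least $(w/4)\prod_a\delta/(16u_a)$. Integrating over the gaps,
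$$E_0S\ge\frac\delta4\Big(\frac{\delta J}{50}\Big)^{q-1}=\frac{300}{\sqrt J}\,24^{q-1}\sqrt D\ge12^q\sqrt D.\qquad∎$$

### Proof of Proposition 2

Let $\mu(I,I')$ be the amount of data read in both runs, so that $E_0X_1(I)X_2(I')=\mu(I,I')$. Let $w(I,I')$ be the weight in (2). Let $w^\circ(I,I')$ be the same weight with $E_0S$ in place of $S$. Define $C^\circ_{12}=\sum w^\circ\mu$.

Each expert has at most $nB$ runs, and $H/T\le2/B$. As we move along one source, both run indices are nondecreasing. Each source therefore contributes to at most $2nB$ pairs of runs.

By Lemma 1(iii), a pair with $w^\circ<1$ receives less than $\delta H/T$ from each source. The discarded periods hold at most $4/B$ units. Thus
$$0\le C_{12}-C^\circ_{12}\le4Mn\delta+4/B,$$
which proves the first claim. Next,
$$\hat C_{12}-C^\circ_{12}=\sum(w-w^\circ)X_1(I)X_2(I')+\sum w^\circ\big(X_1(I)X_2(I')-\mu\big).$$
Lemma 1(i) gives $\|w-w^\circ\|_2\le B^{-2}$ under $P_0$. So the first sum has mean absolute value at most $(nB)^2B^{-2}\cdot2\sqrt3/B$.

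The second sum is centered. By Lemma 1(ii), it has at most $2MnB$ nonzero weights. The Poincaré inequality bounds its variance by $4(H/T)^2\sum(w^\circ)^2\le32Mn/B$.

The event $A=\{|\hat C_{12}-C^\circ_{12}|>B^{-1/4}\}$ therefore has $P_0(A)\le cB^{-1/4}$. The two experts read at most $2n$ units, so the likelihood ratio of $\theta$ to $0$ has second moment at most $e^{2n\theta^2}$. By Cauchy–Schwarz, $P(A\mid\theta)\le ce^{n\theta^2}B^{-1/8}$. Splitting at $n\theta^2=(\log B)/16$ gives
$$P(A)\le cB^{-1/16}+cB^{-\varepsilon/(16n)}.$$
Since $B\ge2^{\sqrt J}$, the second claim follows. ∎

### Proof of Proposition 3

Karandikar (1995) constructs measurable maps of paths that almost surely return the stochastic integral and the quadratic covariation, for all continuous semimartingales and continuous adapted integrands. The maps do not depend on the law of the processes. We use them throughout, and assign arbitrary values on the null sets where a step fails.

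(i) Let $v(\tau,p)$ be the value of $F_x(\tau,x)$ at the point $x$ where $F(\tau,x)=p$. The tail condition on $\pi$ makes $F$ smooth on a neighborhood of $\{\tau\ge0\}$. So $v$ is smooth and positive on an open set containing the path $(\tau_i(t),p_i(t))$. By Itô's formula, $d\langle p_i\rangle=v^2d\tau_i$, that is,
$$\tau_i(t)=\int_0^tv(\tau_i(s),p_i(s))^{-2}\,d\langle p_i\rangle_s.$$
The integrand is locally Lipschitz in $\tau_i$. By Gronwall's inequality, this equation has a unique solution, which is the limit of its Euler approximations. We thus recover $\tau_i$ measurably, and then the whole path $X_i$.

For rational $u<n_i$ and $u'<n_j$, apply (2) to $X_i$ on $[0,u]$ and $X_j$ on $[0,u']$, with $T=4^J$. The bounds $e^{-c_2\sqrt{\log T}}$ of Proposition 2 are summable in $J$. So the estimates converge almost surely to $\operatorname{Cov}(X_i(u),X_j(u')\mid\theta)$. Continuity gives all the conditional covariances, and in particular $C$ and $\hat p$.

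Now apply (1) to increasing finite sets of rational sample sizes that exhaust the rationals in each $[0,n_i]$. By martingale convergence, the results tend almost surely to $P(y=1\mid X_1(\cdot),\dots,X_k(\cdot))$, which equals $P(y=1\mid\mathbf p)$. Let $\Psi$ be this limit.

(ii) Choose disjoint Borel sets $E_{i1},E_{i2},\dots$ that carry $dr_{i1},dr_{i2},\dots$. Almost surely,
$$Z_m(r_{im}(t))=\int_0^t\mathbf 1_{E_{im}}(s)\,dX_i(\tau_i(s)).$$
So the histories and the data generate the same $\sigma$-field up to null sets, and (i) applies.

(iii) Rescaling $\theta$ and the sample sizes gives an equivalent model with $\tau_1(t)=t$ near zero. Translating $\theta$ gives an equivalent model with $E\theta=0$. It suffices to recover $F$ for this model. We carry out the construction below on $[0,1/l]$ and let $l\to\infty$. Its output is correct for all large $l$.

Let $\psi$ be the denominator of $F$. Put $b=\partial_x\log\psi$ and $\mathcal L=\partial_\tau+b\,\partial_x+\frac12\partial_x^2$. Both $\psi$ and $\psi F$ are annihilated by $\partial_\tau+\frac12\partial_x^2$. Hence
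$$\mathcal LF=0,\qquad\mathcal LF_x=-b_xF_x.$$
Define $dY=dX_1-b\,dt$, so that $\langle Y\rangle_t=t$. Along the path $(t,X_1(t))$, every smooth $\phi$ satisfies $d\phi=\phi_x\,dY+\mathcal L\phi\,dt$.

From $dp_1=F_x\,dY$ we recover $F_x=(d\langle p_1\rangle/dt)^{1/2}$ along the path, and then $Y=\int dp_1/F_x$. Whenever $\phi$ is known along the path, so is $\phi_x=d\langle\phi,Y\rangle/dt$. This gives every $x$-derivative of $F$. The identity $b_xF_x\,dt=F_{xx}\,dY-dF_x$ then gives $b_x$, and so every $x$-derivative of $b_x$.

Evaluate these at $t=0$, and use $\psi(0,0)=1$ and $b(0,0)=0$. We obtain the Taylor series of the entire functions $\psi(0,\cdot)$ and $(\psi F)(0,\cdot)$. Finally, for a standard normal $G$,
$$\psi(\tau,x)=E\,\psi(0,x+\mathrm i\sqrt\tau G),$$
and the same identity holds for $\psi F$. This determines $F$. ∎

### Lemmas 2–4 and Their Proofs

Let $\mathcal K$ be the compact convex set of symmetric matrices with eigenvalues in $[\gamma,kn]$. It contains $C$, because each expert has $\gamma$ private units and $\operatorname{tr}C\le kn$. For a symmetric matrix $A$, let $f_A$ be formula (1) with $C$ replaced by the projection of $A$ onto $\mathcal K$.

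**Lemma 2 (Substitution).** *Let $A$ and $A^\circ$ be random symmetric matrices, with $A^\circ$ independent of $(X,y)$. The regret of $f_A$ is at most*
$$cE\|A^\circ-C\|^2+c\big(E\min\{1,\|A-A^\circ\|^2\}\big)^{1/2}.$$

*Proof.* Put $z=x/\tau$, and choose $r$ with $\pi([-r,r])\ge1/2$. The posterior is proportional to $e^{-\tau(\theta-z)^2/2}\pi(d\theta)$. Under it, $e^{\tau(\theta-z)^2/2}$ has mean at most $2e^{\tau(|z|+r)^2/2}$. By Jensen's inequality, the posterior mean of $\theta^2$ is at most $c(1+x^2)$ for $\tau$ in a compact subset of $(0,\infty)$.

Since $F_x=\operatorname{Cov}(g,\theta)$ and $F_\tau=-\frac12\operatorname{Cov}(g,\theta^2)$, we get $|F_x|\le c(1+|x|)$ and $|F_\tau|\le c(1+x^2)$. Differentiating (1) along a segment in $\mathcal K$ gives
$$|f_A-f_{A'}|\le c(1+|X|^2)\min\{1,\|A-A'\|\}.$$
By independence, the regret of $f_{A^\circ}$ equals $E(f_{A^\circ}-\hat p)^2$, which is at most $cE\|A^\circ-C\|^2$. The scores of $f_A$ and $f_{A^\circ}$ differ by at most $2E|f_A-f_{A^\circ}|$. Cauchy–Schwarz finishes the proof. ∎

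For the lower bounds, take all $n_i=1$. Let $\hat p_\omega$ be (1) when $C_{12}=\omega$ and all other overlaps are zero.

**Lemma 3 (Overlap Matters).** *There are $\kappa,\omega_0>0$ and a box $\mathcal B\subset\mathbb R^k$ such that, for $0\le\omega\le\omega_0$, we have $|\hat p_\omega-\hat p_0|\ge\kappa\omega$ on $\mathcal B$ and $P(X\in\mathcal B)\ge\kappa$.*

*Proof.* At $X=(z,\dots,z)$ we have $\hat p_\omega=F(\tau,\tau z)$, where $\tau=k-2+2/(1+\omega)$. Put $v=1/\tau$ and $u(v,z)=F(\tau,\tau z)$. Let $\phi(v,\cdot)$ be the density of $\pi*N(0,v)$. Both $\phi$ and $u\phi$ solve the heat equation, so
$$u_v=\frac{(\phi^2u_z)_z}{2\phi^2}.$$
Suppose this vanished for all $z$ at $v=1/k$. Then $\phi^2u_z$ would be a positive constant. As $\phi$ is bounded, $u_z$ would be bounded away from zero, contradicting $0\le u\le1$. So $\partial_\omega\hat p_\omega\ne0$ at $\omega=0$ for some $X$. The lemma follows by continuity of this derivative and of the positive density of $X$. ∎

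An *increasing matching* is a set of pairs $(s,t)\in\{1,\dots,T\}^2$ that can be listed with both coordinates strictly increasing.

**Lemma 4 (Unpredictable Matchings).** *There is an absolute constant $c_0>0$ with the following property. For every $T\ge8$ there is a random increasing matching $\mathcal M$, of nonrandom size at least $T/16$, such that an independent copy $\mathcal M'$ satisfies*
$$E(1+\beta)^{|\mathcal M\cap\mathcal M'|}\le1+8\beta\qquad\text{for }0\le\beta\le c_0/\log T.$$

*Proof. Step 1: construction.* Let $m$ be the largest power of two with $4m\le T$. Put $\ell=1+\log_2m$ and $\sigma=1/(16\sqrt\ell)$. Attach independent standard normals $\zeta_Q$ to the dyadic intervals $Q\subseteq\{1,\dots,m\}$. Let $V$ be independent and uniform on $\{1,\dots,m\}$. Define
$$Y_r=\sigma\sum_{Q\ni r}\zeta_Q,\qquad G(s)=\sum_{r\le s}Y_r,\qquad\varphi(s)=V+\lfloor2s+G(s)\rfloor.$$
Call $s\in\{1,\dots,m\}$ *good* if $|G(s)-G(s')|\le|s-s'|$ for all $s'\in\{0,\dots,m\}$. On the good points, $\varphi$ is strictly increasing and takes values in $\{1,\dots,4m\}$.

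Each bad point is an endpoint of a closed interval over whose unit steps $|Y_r|$ averages more than one. Choose a subfamily of these intervals with the same union that covers no point more than twice. An interval of length $d\ge1$ contains at most $2d$ integers. So the number of bad points is at most $4\sum_r|Y_r|$, whose mean is at most $m/4$.

With probability at least $1/2$, there are therefore at least $m/2$ good points. Condition on this event, and let $\mathcal M$ consist of the pairs $(s,\varphi(s))$ for the first $m/2$ good points.

Let $N=\#\{s:\varphi(s)=\varphi'(s)\}$ for two independent *unconditioned* copies. Then
$$E(1+\beta)^{|\mathcal M\cap\mathcal M'|}-1\le4\big(E(1+\beta)^N-1\big)=4\sum_{j\ge1}\beta^jE\binom Nj.$$
It suffices to prove
$$E\binom Nj\le(c\ell)^{j-1}.\tag{5}$$

*Step 2: conditional variances.* Fix $s_1<\dots<s_j$. Let $I_a=(s_a,s_{a+1}]$, let $d_a$ be its length, and let $A_a$ be the average of $Y$ over $I_a$. Rank the intervals by decreasing length, breaking ties by position.

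The *neighbors* of $I_a$ are the nearest higher-ranked intervals on its left and right, where these exist. Let $D_a$ be the smallest length of a neighbor, or $m$ if there is none. Put $e_a=1+\lfloor\log_2(D_a/d_a)\rfloor$. We claim that
$$v_a:=\operatorname{Var}(A_a\mid A_b\text{ for all higher-ranked }I_b)\ge\sigma^2e_a/2064.\tag{6}$$

A conditional variance is a squared distance to a linear span. So if $\phi=\sum_Q\alpha_Q\mathbf 1_Q$ has average zero on every higher-ranked interval, then
$$v_a\ge\sigma^2\,\frac{(\text{average of }\phi\text{ on }I_a)^2}{\sum_Q\alpha_Q^2}.$$

Every interval of length $d$ contains a dyadic interval of length more than $d/4$. Choose one inside $I_a$, and give coefficient 1 to it and to its first $e_a-1$ dyadic ancestors. The resulting function has average at least $e_a/4$ on $I_a$. Its support has length at most $D_a$, so it meets no higher-ranked interval except the neighbors. Its total sum is at most $2D_a$, so its average on each neighbor is at most 2.

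Cancel each of those averages with one dyadic interval inside the neighbor, using a coefficient of absolute value at most 8. Then $\sum\alpha_Q^2\le e_a+128\le129e_a$, and (6) follows.

*Step 3: summation.* Suppose $\varphi=\varphi'$ at $s_1,\dots,s_j$. Then $|A_a-A'_a|<2/d_a$ for every $a$. Also, given $G$ and $G'$, agreement at $s_1$ has probability at most $1/m$. Conditioning in rank order and using (6),
$$P(\varphi=\varphi'\text{ at }s_1,\dots,s_j)\le\frac1m\prod_{a<j}\frac{c}{\sigma d_a\sqrt{e_a}}.$$
The sum over $s_1$ cancels the factor $1/m$.

To sum over the lengths, insert the indices $1,\dots,j-1$ into a binary search tree in rank order. The parent of $a$ is its lower-ranked neighbor. So $D_a$ is the length of the parent's interval, or $m$ at the root. There are at most $4^{j-1}$ trees. For a fixed tree, sum from the leaves upward, using
$$\sum_{d\le D}\frac1{d\sqrt{1+\lfloor\log_2(D/d)\rfloor}}\le\sum_{e=1}^{\ell}\frac2{\sqrt e}\le4\sqrt\ell\qquad(D\le m).$$
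The total is at most $(c\sqrt\ell/\sigma)^{j-1}$, which is (5). ∎

### Proof of Proposition 4

*Upper bound in (a).* Use (2) for each pair $i<j$, symmetrize, and set $\hat C_{ii}=n_i$. Apply Lemma 2 with $A=\hat C$ and $A^\circ=C^\circ$. By Proposition 2, the regret is at most $c/\log T$ for large $T$.

*Upper bound in (b).* Use (3) off the diagonal and $n_i$ on it. Regress the noise $\Delta_{is}-\theta/T$ on $X-\theta\mathbf n$, and write
$$\Delta_{is}=\theta/T+e_{is}+\Delta^\circ_{is},$$
where $e$ is the fitted value and $\Delta^\circ$ is the residual. The residual is centered Gaussian and independent of $(\theta,X,y)$. Each expert's part of it has covariance at most $1/T$ times the identity.

We have $0\le\operatorname{Cov}(\Delta_{is},X_j(n_j)\mid\theta)\le1/T$, and $C$ has eigenvalues at least $\gamma$. So $|\theta|/T+|e_{is}|\le Y/T$ for all $i$ and $s$, where $Y=|\theta|+\sqrt k\,|X-\theta\mathbf n|/\gamma$ has bounded moments.

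For $i\ne j$, let $A^\circ_{ij}$ be (3) computed from $\Delta^\circ$, and let $A^\circ_{ii}=n_i$. The sum in (3) has at most $2nhT$ terms and includes every pair of periods that share data. Hence
$$EA^\circ_{ij}=C_{ij}-\sum_{|s-t|<h}E\,e_{is}e_{jt}=C_{ij}+O(h/T).$$
The Poincaré inequality gives $\operatorname{Var}A^\circ_{ij}\le8nh/T$.

The difference $\hat C_{ij}-A^\circ_{ij}$ has three parts. One involves no residuals and is at most $2nhY^2/T$ in absolute value. The other two are linear in $\Delta^\circ$. Given $(\theta,X)$, each is centered with variance at most $n(2hY/T)^2$. So $\|\hat C_{ij}-A^\circ_{ij}\|_2\le ch/T$, and Lemma 2 bounds the regret by $ch/T$.

*Setup for the lower bounds.* Let $Q_0$ be the law of $(\theta,y,\text{reports})$ when all data are private. Fix $\rho\le\min\{1/2,1-\gamma,\omega_0\}$.

For any one-to-one set of pairs $\mathcal M$, define a structure as follows. For each $(s,t)\in\mathcal M$, a separate piece of data of size $\rho/T$ is read by expert 1 in period $s$ and by expert 2 in period $t$. All other data are private. If $\mathcal M$ is increasing, the pieces form a single shared source.

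Given $\theta$, the means of $\xi$ and $\eta$ are the same as under $Q_0$. Their cross-covariance is $\rho\Pi_{\mathcal M}$, where $\Pi_{\mathcal M}$ is the 0–1 matrix of $\mathcal M$. Let $\Lambda_{\mathcal M}$ be the likelihood ratio with respect to $Q_0$. A Gaussian integral gives
$$E_{Q_0}\Lambda_{\mathcal M}\Lambda_{\mathcal M'}=\det\big(I-\rho^2\Pi_{\mathcal M}\Pi_{\mathcal M'}^{\top}\big)^{-1}.\tag{7}$$

Let $Q_1$ be the mixture over a random $\mathcal M$, and let $\chi^2=E_{Q_0}(dQ_1/dQ_0-1)^2$. Suppose $f$ has regret at most $R$ throughout the class. Under $Q_0$, the final information states are sufficient, so $E_{Q_0}(f-\hat p_0)^2\le R$.

*Lower bound in (a).* Draw $\mathcal M$ from Lemma 4. The overlap $\omega=\rho|\mathcal M|/T$ is nonrandom and lies in $[\rho/16,\rho]$.

The matrix $\Pi_{\mathcal M}\Pi_{\mathcal M'}^\top$ represents an increasing partial map, whose only cycles are fixed points. So (7) equals $(1-\rho^2)^{-|\mathcal M\cap\mathcal M'|}$. Take $\rho^2=c_0/(2\log T)$. Lemma 4 with $\beta=\rho^2/(1-\rho^2)$ gives $\chi^2\le16\rho^2$.

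Averaging the regret over $\mathcal M$ and expanding around $\hat p_0$,
$$R\ge E_{Q_1}(\hat p_0-\hat p_\omega)^2+2E_{Q_1}\big[(f-\hat p_0)(\hat p_0-y)\big].$$
By Lemma 3, the first term is at least $\kappa^3\rho^2/256$. The product in the second term has mean zero and second moment at most $R$ under $Q_0$. Its mean under $Q_1$ is therefore at most $\sqrt{\chi^2R}$ in absolute value. Thus
$$R+8\rho\sqrt R\ge\kappa^3\rho^2/256.$$
It follows that $R\ge c\rho^2$, which is of order $1/\log T$.

*Lower bound in (b).* Cut $\{1,\dots,T\}$ into at most $2T/h$ windows of length at most $h$. Let $\mathcal M$ be the graph of independent uniform permutations of the windows, with a separate source for each piece. The overlap is $\rho$.

Averaged over all $l\times l$ permutation matrices $\Pi$, the quantity $\det(I-x\Pi)^{-1}$ equals $\prod_{j\le l}(1-x^j)^{-1}$. This is Molien's formula for the symmetric polynomials. By (7), $1+\chi^2\le\exp(8\rho^2T/h)$. Take $\rho^2=\rho_0^2h/T$, with the constant $\rho_0$ so small that the total variation distance between $Q_0$ and $Q_1$ is at most $\kappa/2$.

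In each of these structures, $(\xi,\eta)$ has a constant mean vector given $\theta$ and a covariance matrix with constant row sums. So the final information states are again sufficient, and the regret is $E(f-\hat p_\rho)^2$. By Lemma 3,
$$2R\ge\int_{\{X\in\mathcal B\}}\big[(f-\hat p_0)^2+(f-\hat p_\rho)^2\big]\min\{dQ_0,dQ_1\}\ge\frac{\kappa^2\rho^2}2\cdot\frac\kappa2.$$
Hence $R\ge ch/T$. ∎
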